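\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A SHORT PROOF OF THE LIMIT THEOREMS FOR VOLATILITY ESTIMATORS OF
DISCRETELY SAMPLED L\'EVY PROCESSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper derives the limit theorems of A\"{\i}t-Sahalia and Jacod for
volatility estimators from a single smoothing inequality. The argument also
improves the rate for asymmetric jumps and corrects two cases of the original
statements.
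\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62F12, 62M05; secondary
60G51.\\
\emph{Key words and phrases.} Jumps, efficiency, discrete sampling, total
variation.

\section{Introduction.}

In this paper, we return to the estimation problem treated by A\"{\i}t-Sahalia
and Jacod in \cite{AJ}. The L\'evy process
\begin{equation}\label{model}
X_t=\sigma W_t+Y_t
\end{equation}
is sampled $n$ times with a mesh $\Delta_n\to0$. Here $W$ is symmetric stable
with index $\beta\in(0,2]$, the process $Y$ is an independent and less active
perturbation, and $\sigma>0$ is the unknown. The main result of \cite{AJ} says
that suitable moment estimators of $\sigma$ behave as if $Y$ were absent,
uniformly over large classes of perturbations. It has a \emph{parametric} form,
for a known law of $Y$ (Theorem 3 there), and a \emph{semiparametric} form, for
an unknown one (Theorems 4 and 5). We refer throughout to the 2005 preprint, and
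have not compared its statements with those of the journal version.

The proof in \cite{AJ} rests on an abstract theorem with eight assumptions, on
eight lemmas, and on a moment estimate taken from \cite{AJF}. Our aim is to
replace all this by two short lemmas, which give the three theorems at once, for
the same estimators. The idea is to split the jumps of $Y$ at the size
$\Delta_n^{1/\beta}$ of a typical increment of $W$, and to center $Y$
accordingly. Two terms of Taylor's formula then bound the effect of $Y$ in total
variation. Such a bound is unaffected when the test function is shifted, rescaled
or truncated, so the preliminary estimators and the truncation need no estimates
of their own. Nor does symmetry play any role, and as a result the rate known for
symmetric perturbations extends to all of them. This settles the question left
open in Remark 7 of \cite{AJ}.

Two cases of the original statements are false as printed, and we prove corrected
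versions. When $\beta=1$, the drift removed in Theorem 3 of \cite{AJ} must be
changed for asymmetric jumps; Section \ref{sec:ex} gives a counterexample. In
Theorem 4(a) of \cite{AJ}, the variance lacks a term, which vanishes when the
moment function is even. In all other cases we obtain the original conclusions,
or stronger ones, under the original assumptions.

The ingredients, taken one at a time, are known. The same centering appears in
Ivanenko, Kulik and Masuda \cite{IKM}. Mariucci and Rei{\ss} \cite{MR} use
convolution to pass from weaker distances to total variation for L\'evy
marginals, in the tradition of Zolotarev's ideal metrics. The second order
expansion is Lindeberg's device. It is used for symmetric perturbations in Lemma
7 of \cite{AJ}, and Mies \cite{Mies} has related bias bounds for smooth moment
functions and asymmetric jumps when $\beta=2$. Our lemma on zeros is a form of
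Cram\'er's classical argument (see \cite{JS}). Other estimators in related models
are studied in \cite{JR} and, recently, in \cite{GJ}.

We proceed as follows. Section \ref{sec:set} fixes the notation. Section
\ref{sec:ee} contains the two lemmas and an expansion common to all the
estimators. Sections \ref{sec:par} and \ref{sec:semi} apply it to the parametric
and semiparametric cases, and Section \ref{sec:ex} works out the example.

\section{The setting.}\label{sec:set}

The data are the increments $\chi_i^n=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ for
$1\le i\le n$, and we may suppose $\Delta_n<1$. We normalize $W$ by
$\E(e^{ivW_t})=e^{-t|v|^\beta/2}$. The law $G$ of $Y_1$ has the characteristic
triple $(b,0,F)$ relative to the truncation $x1_{\{|x|\le1\}}$, and we write
$\overline F(x)=F([-x,x]^c)$.

Let $\Phi$ be the set of bounded increasing functions
$\phi:(0,1]\to[0,\infty)$ with $\phi(0+)=0$. For $\phi\in\Phi$, $\zeta>0$ and
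$0\le\alpha<\beta$, the classes of perturbations are defined by the following
conditions, required for all $x\in(0,1]$:
\begin{align*}
G\in\mathcal G(\phi,\beta):&\quad x^\beta\overline F(x)\le\phi(x),\ \text{ and
also }\textstyle\int_{\{|y|\le x\}}y^2F(dy)\le\phi(x)\text{ if }\beta=2;\\
G\in\overline{\mathcal G}(\zeta,\alpha):&\quad x^\alpha\overline F(x)\le\zeta.
\end{align*}
The symmetric laws in $\overline{\mathcal G}(\zeta,\alpha)$ form the class
$\overline{\mathcal G}'(\zeta,\alpha)$.

The density $h$ of $W_1$ is positive, even and $C^\infty$. It is Gaussian if
$\beta=2$. If $\beta<2$ we use the classical tail estimates (see
\cite[Chapter 2]{Z}): $|x|^{1+\beta}h(x)$ has a positive limit at infinity, and
\begin{equation}\label{tail}
|h^{(j)}(x)|\le C_j(1+|x|)^{-1-\beta-j},\qquad j\ge0.
\end{equation}
We set
\[
\breve h(x)=(xh(x))',\quad \overline h(x)=\frac{xh'(x)}{h(x)},\quad
\mathcal I(\beta)=\int\frac{\breve h(x)^2}{h(x)}\,dx,\quad
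\psi(u)=\Prob(u|W_1|>1).
\]
Thus $\mathcal I(\beta)/\sigma^2$ is the Fisher information in $\sigma W_1$, and
$\psi$ is a homeomorphism from $(0,\infty)$ onto $(0,1)$.

A Borel function $k$ is called \emph{admissible} if $|k(x)|\le C(1+|x|^\gamma)$
for some $\gamma\ge0$, with $\gamma<\beta/2$ when $\beta<2$, and if $I(k)\ne0$,
where
\[
I(k)=\int\breve h(x)k(x)\,dx,\qquad J(k)=\Var(k(W_1)),\qquad
L(k)=\int h'(x)k(x)\,dx.
\]
We put $\Sigma^2(k)=J(k)/I(k)^2$. Since $\int\breve h=0$, an admissible $k$ is
not a.e.\ constant, so $J(k)>0$.

Below, $\Theta$ is any compact subset of $(0,\infty)$. \emph{Uniform convergence
in law} means that the expectation of each bounded continuous test function
converges uniformly in $\sigma\in\Theta$ and in $G$ in the given class.
\emph{Uniform tightness} of variables $T_n$ means
$\lim_{A\to\infty}\limsup_n\sup_{\sigma,G}\Prob_{\sigma,G}(|T_n|>A)=0$. By
compactness it suffices to prove either property along every sequence
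$(\sigma_n,G_n)$ with $\sigma_n\to\sigma$ and $G_n$ in the class. All proofs are
written along such a sequence, and we omit the index $n$ from $b$ and $F$.

Finally, we record the effect of rescaling. Let
\begin{equation}\label{an}
r_n=\Delta_n^{1/\beta},\qquad a_n=b-\int_{\{r_n<|x|\le1\}}xF(dx).
\end{equation}
By the L\'evy--Khintchine formula, for any $c\in\R$ the variables
$(\chi_i^n-c\Delta_n)/r_n$ are i.i.d.\ with the law of $\sigma W_1+Z_n$. Here
$Z_n$ is independent of $W_1$ and has the triple $(d_n,0,\mu_n)$, where
$\mu_n(A)=\Delta_nF(r_nA)$. We have
\begin{equation}\label{size}
\begin{gathered}
d_n=r_n^{\beta-1}(a_n-c),\\
\int(1\wedge x^2)\,\mu_n(dx)=r_n^{\beta-2}\int(x^2\wedge r_n^2)\,F(dx)
=2r_n^{\beta-2}\int_0^{r_n}x\overline F(x)\,dx.
\end{gathered}
\end{equation}

\section{Smoothing and estimating equations.}\label{sec:ee}

In this section $\xi_1^n,\dots,\xi_n^n$ are i.i.d.\ with the law of
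$\sigma_nW_1+Z_n$, where $Z_n$ is any infinitely divisible variable independent
of $W_1$, with triple $(d_n,0,\mu_n)$. Its size is measured by
\[
\varepsilon_n=|d_n|+\int(1\wedge x^2)\,\mu_n(dx).
\]
For a bounded Borel function $f$, with sup--norm $\|f\|$, and a kernel
$g\in\{h,h',\breve h\}$, we set for $u,s>0$ and $z\in\R$
\[
\Lambda_n(g,f;u,s,z)=\int g(x)\,\E f\Big(\frac{ux+Z_n-z}{s}\Big)\,dx.
\]
The same expression with $Z_n=0$ is denoted by $\Lambda(g,f;u,s,z)$.

We split the sample into three consecutive blocks, of sizes $\ell_n\ge0$, $m_n$
and $p_n$. The first block yields a shift $D_n$, which is $0$ if $\ell_n=0$. The
second yields a preliminary estimator of $\sigma$:
\begin{equation}\label{Sn}
V_n=\frac1{m_n}\sum_{i=\ell_n+1}^{\ell_n+m_n}1_{\{|\xi_i^n-D_n|>1\}},\qquad
S_n=\begin{cases}\psi^{-1}(V_n)&\text{if }0<V_n<1\\1&\text{otherwise.}\end{cases}
\end{equation}
With an admissible $k$ and bounded Borel approximations $k_n$ of it, the third
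block yields the estimating function
\begin{equation}\label{Un}
U_n(u)=\frac1{p_n}\sum_{i=n-p_n+1}^nk_n\Big(\frac{\xi_i^n-D_n}{S_n}\Big)-H_n(u),
\qquad u>0.
\end{equation}
We consider two choices of $H_n$:
\begin{itemize}
\item \emph{exact centering}: $D_n=0$ and $H_n(u)=\Lambda_n(h,k_n;u,S_n,0)$;
\item \emph{approximate centering}: $k_n=k$ is bounded and
$H_n(u)=\Lambda(h,k;u,S_n,0)$.
\end{itemize}
The estimator $\widehat\sigma_n$ is the zero of $U_n$ nearest to $S_n$ (the
smaller one in case of a tie), or $1$ if there is none. Let $\mathcal F_n$ be the
$\sigma$--field generated by the first two blocks.

\begin{assA}
We have $\sigma_n\to\sigma>0$, $m_n\to\infty$, $\liminf p_n/n>0$, and $D_n\to0$
in probability.
\end{assA}

\begin{assB}
We have $|k_n|\le|k|$, $k_n\to k$ pointwise, and
$\|k_n\|^2(\varepsilon_n+1/n)\to0$.
\end{assB}

Since $k\not\equiv0$, (B) implies $\varepsilon_n\to0$ and
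$\|k_n\|\varepsilon_n\to0$.

\begin{theorem}\label{th:exp}
Under (A) and (B) we have
\begin{equation}\label{exp}
\widehat\sigma_n-\sigma_n=-\frac{\sigma+o_P(1)}{I(k)}
\Big(\frac{T_n}{\sqrt{p_n}}+A_n\Big),
\end{equation}
where the conditional distribution function of $T_n$ given $\mathcal F_n$
converges in probability to that of $\mathcal N(0,J(k))$. With exact centering
$A_n=0$, and with approximate centering
\begin{equation}\label{bias}
A_n=\Big(\frac{L(k)}{\sigma}+o_P(1)\Big)D_n+O_P(\varepsilon_n).
\end{equation}
\end{theorem}

We begin the proof with the smoothing inequality. The exponent $\gamma$ is the
one associated with $k$.

\begin{lemma}\label{lem:smooth}
a) For a constant $C$ depending only on $\beta$, we have
\[
|\Lambda_n(g,f;u,s,z)-\Lambda(g,f;u,s,z)|\le C(1+u^{-2})\,\|f\|\,\varepsilon_n.
\]

b) Let $f_n$ be bounded Borel functions with $f_n\to f$ pointwise,
$|f_n(y)|\le C'(1+|y|^{2\gamma})$ and $\|f_n\|\varepsilon_n\to0$. If
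$(u_n,s_n,z_n)\to(\sigma,\sigma,0)$, then both $\Lambda_n(g,f_n;u_n,s_n,z_n)$ and
$\Lambda(g,f_n;u_n,s_n,z_n)$ converge to $\int gf$.
\end{lemma}

\begin{proof}
a) Replacing $f$ by $f((\cdot-z)/s)$, we may take $s=1$ and $z=0$. The quantity
to be bounded is then $|\E\Gamma(Z_n)-\Gamma(0)|$, where
\[
\Gamma(w)=\int g(x)f(ux+w)\,dx=\int g(x-w/u)f(ux)\,dx.
\]
By the second expression and (\ref{tail}), $\Gamma$ is $C^2$ and
$\|\Gamma^{(j)}\|\le u^{-j}\|f\|\int|g^{(j)}|$ for $j\le2$. Write
$Z_n=d_n+M+N$, where $N$ is the sum of the jumps of absolute size above $1$ and
$M$ is the compensated sum of the others. Then $\Prob(N\ne0)\le\mu_n([-1,1]^c)$,
$\E M=0$ and $\E M^2=\int_{[-1,1]}x^2\mu_n(dx)$. Removing $N$, then $d_n$, and
expanding in $M$, we get the result from
\[
|\E\Gamma(Z_n)-\Gamma(0)|\le2\|\Gamma\|\,\Prob(N\ne0)+\|\Gamma'\|\,|d_n|
+\tfrac12\|\Gamma''\|\,\E M^2.
\]

b) By (a) it is enough to consider
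\[
\Lambda(g,f_n;u_n,s_n,z_n)=\frac{s_n}{u_n}\int
g\Big(\frac{s_ny+z_n}{u_n}\Big)f_n(y)\,dy.
\]
Dominated convergence applies. When $\beta<2$ the integrand is at most a constant
times $(1+|y|)^{2\gamma-1-\beta}$, and when $\beta=2$ it has Gaussian decay.
\end{proof}

Since the sequences in (b) are arbitrary, the convergence is uniform over any
neighborhoods shrinking to $(\sigma,\sigma,0)$. In particular it holds in
probability for random arguments which converge in probability. The next lemma
will serve twice, for the scale and for the drift.

\begin{lemma}\label{lem:zero}
Let $U_n$ be random $C^1$ functions on an open interval, let $x_n$ be numbers
converging to a point $x$ of that interval, and let $c\ne0$. Suppose that, in
probability, $s_n\to x$, $U_n(x_n)\to0$ and
$\sup_{|y-x_n|\le\eta_n}|U_n'(y)-c|\to0$ for every sequence of positive numbers
$\eta_n\to0$. Then, with probability tending to $1$, $U_n$ has a zero
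$\widehat x_n$ nearest to $s_n$, and
\[
\widehat x_n-x_n=-U_n(x_n)/(c+o_P(1)).
\]
\end{lemma}

\begin{proof}
If $y_n\to x$ in probability, then $\Prob(|y_n-x_n|\le\eta_n)\to1$ for some
$\eta_n\to0$, so by the mean value theorem
\begin{equation}\label{mvt}
U_n(y_n)-U_n(x_n)=(c+o_P(1))(y_n-x_n).
\end{equation}
Taking $y_n=x_n-2U_n(x_n)/c$ gives $U_n(y_n)=-(1+o_P(1))U_n(x_n)$. So, with
probability tending to $1$, there is a zero between $x_n$ and $y_n$. It lies
within $o_P(1)$ of $s_n$, hence a nearest zero $\widehat x_n$ exists and tends to
$x$ in probability. Now apply (\ref{mvt}) with $y_n=\widehat x_n$.
\end{proof}

We also use the Berry--Esseen theorem \cite[XVI.5]{F}, in the following form. Let
$p$ i.i.d.\ variables be bounded by $K$ and have variance $v>0$. Then the
distribution function of their centered sum, divided by $\sqrt p$, is uniformly
within $CK/\sqrt{pv}$ of that of $\mathcal N(0,v)$, with $C$ universal.

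\begin{proof}[Proof of Theorem \ref{th:exp}]
1) Given $D_n$, the variable $V_n$ has variance at most $1/m_n$ and mean
$\Lambda_n(h,f;\sigma_n,\sigma,D_n)$, with $f(y)=1_{\{\sigma|y|>1\}}$. This mean
tends to $\psi(\sigma)$ in probability by Lemma \ref{lem:smooth}(b). Hence
$S_n\to\sigma$ in probability.

2) Substitute $y=ux$ in the integral defining $H_n$, and note that
$\partial_u(h(y/u)/u)=-\breve h(y/u)/u^2$. We see that $U_n$ is $C^1$, with
\[
U_n'(u)=u^{-1}\Lambda_n(\breve h,k_n;u,S_n,0),
\]
where $\Lambda$ replaces $\Lambda_n$ for approximate centering. By Lemma
\ref{lem:smooth}(b), the condition on $U_n'$ in Lemma \ref{lem:zero} holds with
$x_n=\sigma_n$ and $c=I(k)/\sigma$.

3) Given $\mathcal F_n$, the summands in (\ref{Un}) are i.i.d.\ and bounded by
$\|k_n\|=o(\sqrt{p_n})$. Their moments of order $j=1,2$ are
$\Lambda_n(h,k_n^j;\sigma_n,S_n,D_n)$, so their variance tends to $J(k)>0$ in
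probability by Lemma \ref{lem:smooth}(b). Let $T_n$ be their conditionally
centered sum, divided by $\sqrt{p_n}$. The Berry--Esseen theorem, applied
conditionally, gives the claim about $T_n$, and we have
\[
U_n(\sigma_n)=\frac{T_n}{\sqrt{p_n}}+A_n,\qquad
A_n=\Lambda_n(h,k_n;\sigma_n,S_n,D_n)-H_n(\sigma_n).
\]

4) With exact centering $A_n=0$. With approximate centering, Lemma
\ref{lem:smooth}(a) yields
\[
A_n=\Lambda(h,k;\sigma_n,S_n,D_n)-\Lambda(h,k;\sigma_n,S_n,0)+O(\varepsilon_n).
\]
Since $\partial_z\Lambda(h,k;u,s,z)=u^{-1}\Lambda(h',k;u,s,z)$, the mean value
theorem and Lemma \ref{lem:smooth}(b) give (\ref{bias}). In both cases
$U_n(\sigma_n)\to0$ in probability, and (\ref{exp}) follows from Lemma
\ref{lem:zero} with $s_n=S_n$.
\end{proof}

It remains to bound $\varepsilon_n$ in each situation and, when the drift is
unknown, to study $D_n$.

\section{The parametric case.}\label{sec:par}

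Here $G\in\mathcal G(\phi,\beta)$ is known, so exact centering is available.

\subsection{The estimators.}

The drift to be removed, and a modulus attached to $\phi$, are
\[
b_n'=\begin{cases}b-\int_{\{|x|\le1\}}xF(dx)&\text{if }\beta<1\\
a_n&\text{if }\beta=1\\ b&\text{if }\beta>1,\end{cases}\qquad
\phi_\beta(x)=\begin{cases}\phi(x)/(1-\beta)&\text{if }\beta<1\\
\phi(x)&\text{if }\beta=1\\
\phi(x)+\dfrac{\phi(\sqrt x)+\phi(1)x^{(\beta-1)/2}}{\beta-1}&\text{if }\beta>1.
\end{cases}
\]
Let $k$ be admissible. If it is bounded we take $k_n=k$. Otherwise we take
$k_n=k1_{\{|k|\le\nu_n\}}$, where
\begin{equation}\label{nu}
\nu_n\to\infty,\qquad\nu_n^2\,\phi_\beta(r_n)\to0,\qquad\nu_n^2/n\to0.
\end{equation}
Choose $m_n\to\infty$ with $m_n/n\to0$, and let $\ell_n=0$ and $p_n=n-m_n$. We
denote by $\widehat\sigma_n(G,\phi,k)$ the estimator of Section \ref{sec:ee},
with exact centering, computed from $\xi_i^n=(\chi_i^n-b_n'\Delta_n)/r_n$.

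\subsection{The limit theorem.}

\begin{theorem}\label{th:par}
Let $\phi\in\Phi$, let $k$ be admissible, and let $\Delta_n\to0$.

a) The variables $\sqrt n\,(\widehat\sigma_n(G,\phi,k)-\sigma)$ converge in law
to $\mathcal N(0,\sigma^2\Sigma^2(k))$, uniformly in $\sigma\in\Theta$ and
$G\in\mathcal G(\phi,\beta)$.

b) The function $\overline h$ is admissible, and
$\Sigma^2(k)\ge\Sigma^2(\overline h)=1/\mathcal I(\beta)$.
\end{theorem}

\begin{remark}
For $\beta\ne1$ this is Theorem 3 of \cite{AJ}, with the condition
$\nu_n^4/n\to0$ relaxed to $\nu_n^2/n\to0$.
\end{remark}

\begin{remark}\label{rem:one}
For $\beta=1$, \cite{AJ} uses a larger modulus, which only makes (\ref{nu}) more
restrictive, and removes the drift $b$ instead of $a_n$. With that choice we have
$d_n=-\int_{\{\Delta_n<|x|\le1\}}xF(dx)$. The proof below then applies on any
subclass where $\|k_n\|^2d_n\to0$ uniformly, for instance to all symmetric $F$.
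Section \ref{sec:ex} shows that some restriction is necessary.
\end{remark}

\subsection{Proof of Theorem \ref{th:par}.}

a) Write $r=r_n$ and use (\ref{size}) with $c=b_n'$. It shows that
$\int(1\wedge x^2)\mu_n(dx)$ is at most $2\phi(r)/(2-\beta)$ if $\beta<2$, and at
most $2\phi(r)$ if $\beta=2$. If $\beta=1$ we have $d_n=0$. If $\beta<1$,
\[
|d_n|\le r^{\beta-1}\int_{\{|x|\le r\}}|x|F(dx)
\le r^{\beta-1}\int_0^r\overline F(x)\,dx\le\phi_\beta(r).
\]
If $\beta>1$, then on splitting the last integral below at $\sqrt r$ we get
\[
|d_n|\le r^{\beta-1}\int_{\{r<|x|\le1\}}|x|F(dx)
\le r^{\beta-1}\Big(r\overline F(r)+\int_r^1\overline F(x)\,dx\Big)
\le\phi_\beta(r).
\]
So $\varepsilon_n\le C\phi_\beta(r_n)\to0$, and (B) holds, by (\ref{nu}) when $k$
is unbounded. Condition (A) is clear, and the claim is (\ref{exp}) with $A_n=0$
and $p_n\sim n$.

b) The function $\overline h$ is bounded if $\beta<2$, and equals $-x^2$ if
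$\beta=2$. Since $\breve h=(1+\overline h)h$ has integral $0$, we have
$I(k)=\Cov(k(W_1),\overline h(W_1))$ and
$I(\overline h)=J(\overline h)=\mathcal I(\beta)>0$. The Cauchy--Schwarz
inequality concludes the proof. \qed

\section{The semiparametric case.}\label{sec:semi}

Now $G$ is unknown, and we use approximate centering with a bounded admissible
$k$. In Case 1 we know that $G\in\overline{\mathcal G}(\zeta,\alpha)$, and in
Case 2 that $G\in\overline{\mathcal G}'(\zeta,\alpha)$.

\subsection{The estimators.}

In Case 1, fix $\delta\in(0,1/2)$ and let $\ell_n=m_n=[\delta n]$. Fix also an
odd, strictly increasing $C^\infty$ function $\theta$ with bounded derivative and
$\theta(\pm\infty)=\pm1$. Let $B_n$ be the unique solution of
\[
\sum_{i=1}^{m_n}\theta\big((\chi_i^n-B_n)/r_n\big)=0.
\]
In Case 2, let $\ell_n=0$ and $B_n=0$, and choose $m_n\to\infty$ with
$m_n/n\to0$. In both cases $p_n=n-\ell_n-m_n$, and $\widehat\sigma_n(k)$ is the
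estimator of Section \ref{sec:ee}, with approximate centering and with
$(\chi_i^n-B_n)/r_n$ in place of $\xi_i^n-D_n$. These are the estimators of
\cite{AJ}.

\subsection{The limit theorem.}

We set $\rho'=(\beta-\alpha)/\beta$.

\begin{theorem}\label{th:semi}
Let $0\le\alpha<\beta$ and $\zeta>0$, let $k$ be bounded and admissible, and let
$\Delta_n\to0$. The following holds uniformly in $\sigma\in\Theta$, and in
$G\in\overline{\mathcal G}(\zeta,\alpha)$ in Case 1 or
$G\in\overline{\mathcal G}'(\zeta,\alpha)$ in Case 2.

a) If $n\Delta_n^{2\rho'}\to0$, then $\sqrt n\,(\widehat\sigma_n(k)-\sigma)$
converges in law to a centered normal distribution. Its variance is
$\sigma^2\Sigma^2(k)$ in Case 2, and in Case 1 it is
\begin{equation}\label{var}
\frac{\sigma^2\Sigma^2(k)}{1-2\delta}+\frac{L(k)^2}{\delta\,I(k)^2}\,
\frac{\E(\theta(\sigma W_1)^2)}{(\E\,\theta'(\sigma W_1))^2}.
\end{equation}

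b) Without any condition on $n\Delta_n^{2\rho'}$, the variables
$(\sqrt n\wedge\Delta_n^{-\rho'})(\widehat\sigma_n(k)-\sigma)$ are tight.
\end{theorem}

\begin{remark}
Case 2 is Theorem 5 of \cite{AJ}. Case 1 is stated in Theorem 4 there with the
smaller exponent $\rho=2\rho'/(2+\alpha)$, which is therefore not optimal when
$\alpha>0$. For example, if $\beta=2$ and $\Delta_n=1/n$, part (a) now covers
$\alpha<1$ instead of $\alpha<2/3$.
\end{remark}

\begin{remark}
Theorem 4(a) of \cite{AJ} has only the first term of (\ref{var}), so it is
correct exactly when $L(k)=0$. This includes all even $k$, and in particular all
the examples of that paper. The second term is the cost of estimating the drift.
It is positive for $k=1_{(1,\infty)}$, where $I(k)=L(k)=-h(1)$, even if $Y=0$.
\end{remark}

\begin{remark}
Our definition of uniform tightness is the one to which the proof in \cite{AJ}
reduces the claim, and its $\limsup_n$ cannot be replaced by $\sup_n$. Indeed,
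take $k(x)=1/(1+x^2)$, and let $F$ put mass $\zeta/2$ at each of $\pm M$. For
fixed $n$, each of the last $p_n$ increments contains exactly one jump of $Y$
with a positive probability not depending on $M$. On this event
$\widehat\sigma_n(k)\to\infty$ as $M\to\infty$, because $S_n$ takes finitely many
values.
\end{remark}

\subsection{Proof of Theorem \ref{th:semi}.}

1) With $a_n$ as in (\ref{an}), set
\[
\xi_i^n=(\chi_i^n-a_n\Delta_n)/r_n,\qquad D_n=(B_n-a_n\Delta_n)/r_n.
\]
Then $\xi_i^n-D_n=(\chi_i^n-B_n)/r_n$, so the unknown $a_n$ does not affect the
estimator. By (\ref{size}) we have $d_n=0$ and
\begin{equation}\label{eps}
\varepsilon_n\le2\zeta r_n^{\beta-2}\int_0^{r_n}x^{1-\alpha}\,dx
=\frac{2\zeta}{2-\alpha}\,\Delta_n^{\rho'}.
\end{equation}
In particular (B) holds. In Case 2 symmetry gives $a_n=0$, hence $D_n=0$, and
both claims follow from Theorem \ref{th:exp}.

\smallskip
2) In Case 1, $D_n$ is the only zero of
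$R_n(z)=m_n^{-1}\sum_{i\le m_n}\theta(\xi_i^n-z)$. Since
$\E\,\theta(\sigma_nW_1)=0$, Lemma \ref{lem:smooth}(a) gives
\[
R_n(0)=\frac{T_n'}{\sqrt{m_n}}+O(\varepsilon_n),\qquad
T_n'=\sqrt{m_n}\,(R_n(0)-\E R_n(0)).
\]
By Lemma \ref{lem:smooth}(b) and the Berry--Esseen theorem, $T_n'$ converges in
law to $\mathcal N(0,\E(\theta(\sigma W_1)^2))$.

Next let $\eta_n\to0$, and let $\theta_n^-(x)$ and $\theta_n^+(x)$ be the minimum
and maximum of $\theta'$ on $[x-\eta_n,x+\eta_n]$. For $|z|\le\eta_n$, the number
$-R_n'(z)$ lies between the averages of $\theta_n^-(\xi_i^n)$ and of
$\theta_n^+(\xi_i^n)$ over $i\le m_n$. The functions $\theta_n^\pm$ are uniformly
bounded and converge pointwise to $\theta'$. So, by Lemma \ref{lem:smooth}(b) and
Chebyshev's inequality, both averages tend in probability to
$\kappa=\E\,\theta'(\sigma W_1)>0$. Lemma \ref{lem:zero}, with $x_n=s_n=0$ and
$c=-\kappa$, now gives
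\begin{equation}\label{Dn}
D_n=\frac{T_n'/\sqrt{m_n}+O(\varepsilon_n)}{\kappa+o_P(1)}.
\end{equation}

3) Thus (A) holds. From (\ref{exp}), (\ref{bias}) and (\ref{Dn}) we get
$\widehat\sigma_n(k)-\sigma_n=O_P(n^{-1/2}+\varepsilon_n)$, and (b) follows from
(\ref{eps}). If $\sqrt n\,\varepsilon_n\to0$, the same formulas give
\[
\sqrt n\,(\widehat\sigma_n(k)-\sigma_n)=-\frac{\sigma\,T_n}{I(k)\sqrt{1-2\delta}}
-\frac{L(k)\,T_n'}{I(k)\,\kappa\sqrt\delta}+o_P(1).
\]
The variable $T_n'$ is $\mathcal F_n$--measurable, and the conditional law of
$T_n$ given $\mathcal F_n$ has a nonrandom limit. Hence $(T_n,T_n')$ converges in
law to a pair of independent normal variables, which proves (a). \qed

\section{Example: Cauchy process plus compensated Poisson
process.}\label{sec:ex}

We show here that Theorem \ref{th:par}(a) fails for $\beta=1$ if the drift $b$ is
removed in place of $a_n$. Take $\sigma=2$, so that $\sigma W_1$ is standard
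Cauchy, and $Y_t=N_t-t$ with $N$ a standard Poisson process. Then $b=0$, $F$ is
the Dirac mass at $1$, and $G\in\mathcal G(\phi,1)$ with $\phi(x)=x$.

With $b_n'=0$, the variable $Z_n=N_{\Delta_n}/\Delta_n-1$ equals $-1$ with
probability tending to $1$. Therefore, in probability,
\[
V_n\to\Prob(|2W_1-1|>1)=1-\frac{\arctan2}{\pi}.
\]
Since $\psi(u)=1-\frac2\pi\arctan(2/u)$, the preliminary estimator $S_n$
converges to $s=1+\sqrt5$ rather than to $2$.

For $k_w(x)=\cos(wx)$ with $w>0$ we have $I(k_w)=we^{-w/2}/2$ and
$J(k_w)=(1-e^{-w})/2$. Hence $\Sigma^2(k_w)=2(e^w-1)/w^2$, which is strictly
increasing for $w\ge2$. Choose $w=2\pi s$. Then $t_n=w/S_n\to2\pi$ in
probability, and
\[
U_n(u)=\frac1{p_n}\sum_{i>m_n}\cos(t_n\xi_i^n)-c_ne^{-t_nu/2},\qquad
c_n=\int\cos(t_nz)\,\Prob(Z_n\in dz).
\]
Here $c_n\to1$ in probability, so $U_n$ has at most one zero with probability
tending to $1$. Given $S_n$, the variable $U_n(2)$ is a centered average of
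bounded i.i.d.\ variables whose variance tends to $J(k_{4\pi})$. The
Berry--Esseen theorem and Lemma \ref{lem:zero}, with $x_n=s_n=2$ and
$c=\pi e^{-2\pi}$, show that $\sqrt n\,(\widehat\sigma_n-2)$ is asymptotically
centered normal with variance
\[
\frac{J(k_{4\pi})}{\pi^2e^{-4\pi}}=4\Sigma^2(k_{4\pi})<4\Sigma^2(k_{2\pi s}).
\]
The right side is the variance asserted in \cite{AJ}.

\section{Conclusions.}

Once $Y$ is centered at the scale of the increments of $W$, its effect on the
estimating equations is controlled by the single number $\varepsilon_n$. When the
law of $Y$ is known, $\varepsilon_n$ need only be small enough to accommodate the
truncation of $k$. When the law is unknown, it bounds the bias, whether or not
$Y$ is symmetric.

\end{document}
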